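\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}

\begin{document}

\title{A Classification of Perfect Matroid Designs over Large Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $q$-perfect matroid design ($q$-PMD) is a $q$-matroid in which the dimension of a flat depends only on its rank. Byrne, Ceria, Ionica, Jurrius and Sa\c{c}\i kara showed that every $q$-Steiner system gives a $q$-PMD. We prove a converse. Fix the dimensions of the proper flats. For all but finitely many $q$ and all sufficiently large $n$, every $q$-PMD on $\F_q^n$ with flats of these dimensions comes, by field reduction, from a Steiner system over an extension of $\F_q$. Together with the theorem of Keevash, Sah and Sawhney, this determines exactly which parameters occur in this range. The main step extends the theorem that normal spreads are Desarguesian, and is proved with additive combinatorics.
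\end{abstract}

\section{Introduction}

Much of the combinatorics of finite sets has a counterpart, called a $q$-analogue, in which subspaces of a vector space over $\F_q$ take the place of subsets. This paper concerns the $q$-analogue of perfect matroid designs, which belong both to matroid theory and to design theory.

A $q$-Steiner system $S(t,k,n;q)$ is a family of $k$-dimensional subspaces of $\F_q^n$ that covers each $t$-dimensional subspace exactly once. The first nontrivial example with $t\geq 2$ was found by computer \cite{BEOVW}. Keevash, Sah and Sawhney \cite{KSS} then proved that, for fixed $t$, $k$ and $q$, the divisibility conditions are sufficient once $n$ is large. Small cases such as the $q$-Fano plane $S(2,3,7;q)$ remain open \cite{Kurz}.

A perfect matroid design (PMD) is a matroid in which the size of a flat depends only on its rank. Since the work of Young, Murty and Edmonds \cite{YME}, the basic question has been which PMDs exist. The classical examples are Steiner systems, projective and affine geometries with their truncations, and Hall triple systems \cite{Deza}, and no classification is known. The $q$-analogue of a matroid goes back to Crapo \cite{Crapo} and to Jurrius and Pellikaan \cite{JP}. Byrne, Ceria, Ionica, Jurrius and Sa\c{c}\i kara \cite{BCIJS} defined $q$-PMDs, proved that each $q$-Steiner system gives one, and used this to construct new subspace designs. In their examples every subspace of dimension less than $t$ is a flat, so only the top level of proper flats carries a design. A general $q$-PMD could be a whole tower of designs, each nested in the next. The theorem of \cite{KSS} might suggest that such towers exist whenever the divisibility conditions allow it.

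We show that the opposite is true over large fields. Let $q=p^h$ with $p$ prime, and suppose that
\begin{equation}\label{eq:q}
(p-1)h\geq 2d.
\end{equation}
This holds if $p>2d$, and also if $q\geq 4^d$, so for given $d$ it excludes only finitely many $q$. We prove that if $n$ is large in terms of $q$ and $d$, then every loopless $q$-PMD on $\F_q^n$ of rank at least $2$ whose proper flats have dimension at most $d$ is a Steiner system over some field $\F_{q^m}$, viewed over $\F_q$. This gives necessary and sufficient conditions for existence (Theorem \ref{thm:main}). No assumption is made about automorphisms or representability.

The heart of the paper is a theorem on spreads (Theorem \ref{thm:spread}): under the same hypotheses, if the flats of rank $1$ of a $q$-matroid form a spread and the flats of rank $2$ have dimension at most $d$, then the spread is Desarguesian. The closest earlier result that we know is the classical theorem that normal spreads are Desarguesian \cite{BC}, which was refined in \cite{RS}. It is the case in which each flat of rank $2$ is the sum of two members of the spread, so that the flats of rank $1$ and $2$ are the points and lines of a projective space. In our setting no projective space is given, and the field has to be found by other means. We also show, for every $q$, that a Steiner system $S(2,k,n;q)$ with $k\geq3$ and $n$ large has a derived spread that is not Desarguesian. For the $q$-Fano plane this property was studied in \cite{Thomas,Kiermaier,Kurz}.

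The idea of the proof is to choose a vector $f(x)$ in the member of the spread through $x$. The values of $f$ on any affine line span a space of dimension at most $d$, which forces $f$ to behave like a polynomial on many small subspaces. A nonlinear term of this polynomial would give a polynomial family of roots of unity in a ring of linear maps, and this is excluded by an argument of Chevalley--Warning type. Hence $f$ is affine on a set of positive density, and we extend its linear part to an endomorphism of the whole spread.

The paper has four further sections. Section \ref{sec:prelim} collects the definitions and the results that we quote. Section \ref{sec:poly} contains two lemmas on polynomial maps, and Section \ref{sec:spreads} proves the theorem on spreads. In Section \ref{sec:pmd} we treat derived spreads and deduce the classification.

\section{Preliminaries}\label{sec:prelim}

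We write $q=p^h$ and $E=\F_q^n$, and $\la\,\cdot\,\ra$ denotes the span over $\F_q$. An {\bf additive} map is an $\F_p$-linear map, and an {\bf affine} map is an additive map plus a constant. Affine lines, planes and subspaces are always taken over $\F_q$.

\subsection{$q$-Matroids}

We describe $q$-matroids by their flats, which is justified by the cryptomorphism in \cite[Section 3]{BCIJS}.

\begin{definition}
A {\bf $q$-matroid} $M$ on $E$ is a family of subspaces, called {\bf flats}, that contains $E$, is closed under intersection, and has the following property: for each flat $F$ and each vector $x\notin F$, exactly one of the flats covering $F$ contains $x$. The {\bf rank} of a flat is its height in the lattice of flats, and the rank of $M$ is that of $E$. We call $M$ {\bf loopless} if $\{0\}$ is a flat.
\end{definition}

The smallest flat containing a subspace of dimension $i$ has rank at most $i$. If $F$ is a flat, the spaces $F'/F$, for the flats $F'\supseteq F$, form a loopless $q$-matroid $M/F$ on $E/F$, the {\bf contraction} by $F$. Contracting the smallest flat does not change the lattice of flats, so we consider only loopless $q$-matroids.

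We write $L(x)$ for the smallest flat containing $x$, and $P(x,y)$ for the smallest flat containing $x$ and $y$. Thus $L(0)=\{0\}$ and $P(x,0)=L(x)$. Also $L(z)\subseteq P(x,y)$ for all $z\in P(x,y)$.

\begin{lemma}\label{lem:exchange}
Suppose that each flat of rank at most $2$ has at most $Q$ elements.
\begin{enumerate}
\item If $z\in P(x,y)\setminus L(y)$, then $x\in P(z,y)$.
\item If $z\in P(x,y)$ for more than $Q$ vectors $x$, then $z\in L(y)$. In particular, a nonzero vector lies in $L(x)$ for at most $Q$ vectors $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part 1, the flat $P(x,y)$ covers $L(y)$, so it equals $P(z,y)$. Part 2 follows because $|P(z,y)|\leq Q$, and its last assertion is the case $y=0$.
\end{proof}

\begin{definition}
A loopless $q$-matroid of rank $r$ is a {\bf $q$-PMD of type} $(d_1,\ldots,d_r)$ if each flat of rank $i$ has dimension $d_i$, for $1\leq i\leq r$. Note that $d_r=n$.
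\end{definition}

\subsection{Subspace designs}

The members of a Steiner system $S(t,k,n;q)$ are its {\bf blocks}. We allow the trivial case $k=t$. An $S(1,m,n;q)$ is a {\bf spread}. It is {\bf Desarguesian} if the $\F_q$-structure of $E$ extends to an $\F_{q^m}$-structure whose one-dimensional subspaces are the blocks. The blocks of an $S(2,k,n;q)$ through a vector $x\neq0$ give a spread of $E/\la x\ra$, the {\bf derived spread} at $x$.

By \cite[Section 4]{BCIJS}, the subspaces of dimension less than $t$, the blocks of an $S(t,k,n;q)$ with $k<n$, and $E$ are the flats of a $q$-PMD of type $(1,\ldots,t-1,k,n)$. We say that it is {\bf induced} by the Steiner system. The $q$-PMDs of rank $2$ are precisely those induced by spreads.

If $E$ is a vector space over $\F_{q^m}$, then the flats of a $q^m$-matroid on $E$, viewed over $\F_q$, form a $q$-matroid. We call it the {\bf field reduction} of the $q^m$-matroid. Conversely, any $q$-matroid whose flats are all $\F_{q^m}$-subspaces is such a field reduction. Both statements are immediate from the definition.

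\begin{theorem}[\cite{KSS}]\label{thm:KSS}
Fix $q$ and $k>t\geq1$. For all sufficiently large $n$, an $S(t,k,n;q)$ exists if and only if $\qbin{k-i}{t-i}{q}$ divides $\qbin{n-i}{t-i}{q}$ for $0\leq i<t$.
\end{theorem}

\subsection{Additive combinatorics}

We quote four standard theorems. In the last three, $G$ and $H$ are finite vector spaces over $\F_p$, and $c>0$ is a constant that does not depend on them.

\begin{theorem}[Graham, Leeb and Rothschild \cite{GLR}]\label{thm:GLR}
For all $q$, $t$ and $l$ there is an $S$ such that every colouring of the affine lines of $\F_q^S$ with $l$ colours is constant on the lines of some affine subspace of dimension $t$.
\end{theorem}

\begin{theorem}[Multidimensional Szemer\'edi theorem]\label{thm:Sz}
Let $\lambda_1,\ldots,\lambda_l:H\to G$ be additive and let $\Omega\subseteq G$ with $|\Omega|\geq\delta|G|$. Then at least $c|G||H|$ pairs $(v,w)\in G\times H$ satisfy $v+\lambda_i(w)\in\Omega$ for all $i$, where $c=c(\delta,l)$.
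\end{theorem}

When $G=H^l$ and the $\lambda_i$ are the coordinate embeddings, this is the counting form of the corners theorem, a consequence of the hypergraph removal lemma \cite{Gowers07,RSTT}; see also \cite{FK}. The general case follows by applying that case to the sets $\{(w_1,\ldots,w_l): v+\sum_i\lambda_i(w_i)\in\Omega\}$ and averaging over $v$.

\begin{theorem}[Balog--Szemer\'edi and Freiman--Ruzsa; see \cite{Gowers01,TV}]\label{thm:BSG}
Let $X\subseteq G$ and $\gamma:X\to H$. Suppose that for at least $\delta|G|^3$ triples $(x,u,u')$ the four points $x$, $x+u$, $x+u'$, $x+u+u'$ lie in $X$ and satisfy
\[\gamma(x)+\gamma(x+u+u')=\gamma(x+u)+\gamma(x+u').\]
Then $\gamma$ agrees with an affine map at $c|G|$ or more points of $X$, where $c=c(\delta,p)$.
\end{theorem}

\begin{theorem}[Bogolyubov; see \cite{TV}]\label{thm:Bog}
Let $X\subseteq G$ with $|X|\geq\delta|G|$. There is a subgroup of index at most $p^{2/\delta^2}$ each of whose elements has at least $\delta^4|G|^3/2$ representations $(x_1-x_2)-(x_3-x_4)$ with all $x_i\in X$.
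\end{theorem}

The subgroup is the annihilator of the characters at which the normalised Fourier transform of $1_X$ has squared modulus at least $\delta^3/2$. The count follows from Parseval's identity.

\subsection{Dense sets}\label{sec:dense}

We shall argue from a sequence of counterexamples in which $n\to\infty$ and the other parameters are fixed. Fix a non-principal ultrafilter on the indices of the sequence. Vectors, sets and maps are then understood to be sequences, and a statement about them is true if it holds for a set of indices in the ultrafilter. A number is {\bf bounded} if it is at most a constant independent of the index. A subset $X$ of a group $G$ is {\bf dense} if $|X|\geq c|G|$ for some constant $c>0$, and {\bf null} otherwise.

A union of boundedly many null sets is null. Hence a function with boundedly many values on a dense set is constant on a dense subset. Surjective homomorphisms map dense sets to dense sets. If a subset of $G\times H$ has density $\delta$, then at least a proportion $\delta/2$ of its fibres over $G$ have density at least $\delta/2$. We use these facts without comment.

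For additive maps $A,B:E\to E$ we write $A\equiv B$ if $A-B$ has bounded rank. This holds whenever $A-B$ is constant on a dense set, since the kernel of $A-B$ then has bounded index. The classes of $\equiv$ form a ring $\mathcal R$, in which $1\neq0$.

A map $J$ between abelian groups has {\bf additive degree} at most $j$ if $\Delta_{y_0}\cdots\Delta_{y_j}J=0$ for all $y_0,\ldots,y_j$, where $\Delta_yJ(x)=J(x+y)-J(x)$. The next lemma is the argument behind the Chevalley--Warning theorem.

\begin{lemma}\label{lem:CW}
Let $N\geq1$ and let $W$ be an $\F_p$-space of dimension greater than $Nj$. If $J:W\to\mathcal R$ has additive degree at most $j$ and $J(0)=0$, then $J(y)^N\neq1$ for some $y\neq0$.
\end{lemma}
\begin{proof}
By the product rule for differences, $y\mapsto J(y)^N$ has additive degree at most $Nj$. Take a basis $y_1,\ldots,y_s$ of $W$. Then
\[\sum_{I\subseteq\{1,\ldots,s\}}(-1)^{|I|}J\Big(\sum_{i\in I}y_i\Big)^N=0.\]
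If $J(y)^N=1$ for all $y\neq0$, the left side equals $-1$, a contradiction.
\end{proof}

\section{Polynomial Maps of Low Degree}\label{sec:poly}

Let $V$ be a finite-dimensional vector space over $\F_q$. Each map $\F_q^t\to V$ is given by a unique polynomial with coefficients in $V$ that is {\bf reduced}, meaning that it has degree less than $q$ in each variable. The degree and the monomials of the map are those of this polynomial. For an exponent vector $\mu$, we write $|\mu|$ for the sum of its entries. The two lemmas below use ideas from low-degree testing \cite{FS} and from the theory of affine-invariant codes \cite{GKS}.

\begin{lemma}\label{lem:lift}
Let $\mathcal T$ be a set of monomials of degree less than $q/2$ in $a=(a_1,\ldots,a_t)$, and let $F:\F_q^t\times\F_q^s\to V$. Suppose that for all $u,v_1,\ldots,v_t\in\F_q^s$ the map
\[a\mapsto F(a,\,u+a_1v_1+\cdots+a_tv_t)\]
involves only monomials in $\mathcal T$. Then $F$ has degree less than $q/2$, and every map $a\mapsto F(0,\,u+a_1v_1+\cdots+a_tv_t)$ involves only monomials in $\mathcal T$.
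\end{lemma}
\begin{proof}
Write $F(a,w)=\sum_\mu F_\mu(a)w^\mu$ in reduced form, substitute $w=u+\sum_i a_iv_i$, and expand in the coordinates of $u,v_1,\ldots,v_t$. If $\nu_0+\cdots+\nu_t=\mu$, then the monomial $u^{\nu_0}v_1^{\nu_1}\cdots v_t^{\nu_t}$ is reduced, and its coefficient is
\begin{equation}\label{eq:coef}
\binom{\mu}{\nu_0,\ldots,\nu_t}\,a_1^{|\nu_1|}\cdots a_t^{|\nu_t|}\,F_\mu(a).
\end{equation}
Reduced monomials are linearly independent functions. So each function \eqref{eq:coef} involves only monomials in $\mathcal T$. By Lucas' theorem, the multinomial coefficient is nonzero if there are no carries in the base $p$ addition $\nu_0+\cdots+\nu_t$.

Suppose that $F_\mu\neq0$, and take $\nu_2=\cdots=\nu_t=0$. Increase $\nu_1$ from $0$ to $\mu$, raising one digit of one entry by $1$ at each step. Initially the polynomial $a_1^{|\nu_1|}F_\mu$ has degree less than $q/2$. Each step raises its degree by a power of $p$ that is at most $q/2$. The new polynomial is therefore still reduced, and so it again has degree less than $q/2$. At the end we get $|\mu|+\deg F_\mu<q/2$, which is the first assertion.

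It follows that all the polynomials \eqref{eq:coef} are reduced. If $F_\mu(0)\neq0$ and the multinomial coefficient is nonzero, then $a_1^{|\nu_1|}\cdots a_t^{|\nu_t|}$ occurs in \eqref{eq:coef} and hence lies in $\mathcal T$. No other monomials can occur in $F(0,u+\sum_i a_iv_i)$.
\end{proof}

For an automorphism $\sigma$ of $\F_q$, let $V^\sigma$ denote $V$ with the scalar multiplication $(a,v)\mapsto\sigma(a)v$. It has the same subspaces as $V$.

\begin{lemma}\label{lem:plane}
Assume \eqref{eq:q}. There is an $S=S(q,d)$ with the following property. If $F:\F_q^S\to V$ maps each affine line into a subspace of dimension at most $d$, then there are an automorphism $\sigma$ and an affine plane of $\F_q^S$ on which $F$, as a map to $V^\sigma$, has degree less than $q/2$.
\end{lemma}
\begin{proof}
Parametrise each affine line $\ell$ by the first coordinate that is not constant on it. Colour $\ell$ by the space of all functions $a\mapsto\xi(F(\ell(a)))$, where $\xi\in V^*$. This is a subspace of $\F_q^{\F_q}$ of dimension at most $d$. If $S$ is large, Theorem \ref{thm:GLR} gives an affine subspace of dimension $d+3$ whose lines all have the same colour $C$. Identify it with $\F_q^{d+3}$ through the pivot coordinates of its echelon form. This preserves the parametrisations of its lines.

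We have $q\geq1+(p-1)h>d\geq\dim C$. So there are distinct $a_0,\ldots,a_d\in\F_q$ and scalars $c_i$ such that $\phi(a_0)=\sum_{i=1}^dc_i\phi(a_i)$ for all $\phi\in C$. The lines $a\mapsto(a,u+av)$ then give
\[F(a_0,u+a_0v)=\sum_{i=1}^dc_iF(a_i,u+a_iv)\qquad\text{for all }u,v\in\F_q^{d+2}.\]
Given $z_1,\ldots,z_d\in\F_q^{d+2}$, choose for each $i$ an increment of $(u,v)$ that adds $z_i$ to $u+a_0v$ and fixes $u+a_iv$. Taking differences along these $d$ increments kills the right side. Hence $F_0=F(a_0,\cdot)$ has additive degree at most $d-1$.

Write $\F_q^{d+2}=\F_q^d\times\F_q^2$, and fix $u,v\in\F_q^2$ and $\xi\in V^*$. For $z\in\{0,1\}^d$ put $\phi_z(a)=\xi(F_0(az,u+av))$. If $z\neq0$, then $a\mapsto(a_0,az,u+av)$ is a line with its chosen parametrisation, so $\phi_z\in C$. The bound on the additive degree gives $\sum_z(-1)^{|z|}\phi_z=0$. Therefore $\phi_0\in C$ as well.

Let $C'\subseteq C$ be the span of all the functions $a\mapsto\xi(F_0(0,u+av))$. It is closed under every substitution $a\mapsto\alpha a+\beta$. Closure under $a\mapsto\alpha a$ shows that $C'$ is spanned by the monomials $a^e$, $0\leq e<q$, that it contains. Let $D$ be the set of their exponents, so that $|D|\leq d$. Closure under $a\mapsto a+\beta$ and Lucas' theorem show that $D$ is closed under lowering base $p$ digits. Let $m_l$ be the largest digit in position $l$ of any member of $D$ (and $m_l=0$ if $D$ is empty). Then $D$ contains $p^l,2p^l,\ldots,m_lp^l$, so $\sum_lm_l\leq d$.

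The average of $\sum_{l=0}^{h-1}m_lp^{(l+\tau)\bmod h}$ over $\tau=0,\ldots,h-1$ is at most
\[\frac{d(q-1)}{(p-1)h}<\frac q2.\]
So for some $\tau$, shifting the digits cyclically by $\tau$ sends every $e\in D$ to an integer $e'<q/2$. If $\sigma$ is the inverse of $a\mapsto a^{p^\tau}$, then $a^e=\sigma(a^{e'})$ on $\F_q$. Thus $F_0(0,\cdot):\F_q^2\to V^\sigma$ has degree less than $q/2$ on every line. Lemma \ref{lem:lift}, with $t=s=1$, shows that it has degree less than $q/2$.
\end{proof}

\section{Spreads in $q$-Matroids}\label{sec:spreads}

In this section we assume \eqref{eq:q}, put $Q=q^d$, and use the conventions of Section \ref{sec:dense}. We consider a sequence of loopless $q$-matroids, with $n\to\infty$, in which all flats of rank at most $2$ have dimension at most $d$.

\subsection{Affine maps on dense sets}

\begin{proposition}\label{prop:affine}
Let $X\subseteq E$ be dense, and let $f:X\to E$ satisfy $f(x)\in L(x)$ for all $x\in X$. Then $f$ agrees with an affine map on a dense subset of $X$.
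\end{proposition}
\begin{proof}
\emph{Step 1: planes of least complexity.}
If $x+\la y\ra\subseteq X$, the values of $f$ on this line lie in $P(x,y)$, which has dimension at most $d$. By Theorem \ref{thm:Sz}, the tuples $(x,w_1,\ldots,w_S)$ with $x+\la w_1,\ldots,w_S\ra\subseteq X$ form a dense set. Apply Lemma \ref{lem:plane} to each of them. On a dense subset, the automorphism $\sigma$ and the plane of $\F_q^S$ are the same. From now on we regard $f$ as a map to $E^\sigma$, so scalars act on its values through $\sigma$.

For a set $\mathcal T$ of monomials in $a$ and $b$, let $\Omega(\mathcal T)$ be the set of triples $(x_0,x,y)\in E^3$ such that $x_0+\la x,y\ra\subseteq X$ and $f(x_0+ax+by)$ involves only monomials in $\mathcal T$. We have shown that $\Omega(\mathcal T)$ is dense when $\mathcal T$ consists of all monomials of degree less than $q/2$.

Call a monomial {\bf mixed} if it is divisible by $ab$. Order the mixed monomials by degree, and those of equal degree by the exponent of $b$. Remove the mixed monomials from $\mathcal T$ one at a time, largest first, for as long as $\Omega(\mathcal T)$ stays dense. If all of them are removed, then
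\[f(x_0)+f(x_0+x+y)=f(x_0+x)+f(x_0+y)\]
for a dense set of triples, and Theorem \ref{thm:BSG} completes the proof.

Suppose instead that the process stops with $a^ib^j$ as the largest mixed monomial in $\mathcal T$. We shall reach a contradiction. Put $e=i+j$ and $\Omega=\Omega(\mathcal T)$. For $(x_0,x,y)\in\Omega$, let $g(x_0,x,y)$ be the coefficient of $a^ib^j$ in $f(x_0+ax+by)$. Then $\Omega$ is dense, while the set $\mathcal N\subseteq\Omega$ on which $g$ vanishes is null.

\medskip
\emph{Step 2: properties of $g$.}
Let $v=(v_0,v_1,v_2)\in E^3$ and let $W$ be a subspace of $E$. Call $(v,W)$ {\bf good} if $v+W^3\subseteq\Omega$ and $|W|>Q$. We claim that for a good pair, and for $x,y\in W$:
\begin{enumerate}
\item[(a)] $(v_0,x,y)\in\Omega$ and $g(v_0,x,y)\in P(x,y)$;
\item[(b)] $g(v_0,x,y)$ is additive in $x$;
\item[(c)] $g(v_0,x,y)$ is a homogeneous polynomial of degree $j$ in $y$.
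\end{enumerate}
Apply Lemma \ref{lem:lift} to $F(a,b,w)=f(v_0+av_1+bv_2+w)$, where $w\in W$. It shows that $(v_0,x,y)\in\Omega$, and that $f(v_0+w)=\sum_{l<q/2}f_l(w)$ with $f_l$ homogeneous of degree $l$. Now $f_l(ax+by)$ is the part of degree $l$ in $f(v_0+ax+by)$. So $g(v_0,x,y)$ is the coefficient of $a^ib^j$ in $f_e(ax+by)$, which gives (c).

For $l>e$ there is no mixed monomial in $f_l(ax+by)$, so $f_l$ is additive. Hence, for all $u,w\in W$, the coefficient of $a^e$ in $f(v_0+u+aw)$ is $f_e(w)$. By interpolation, $f_e(w)\in P(v_0+u,w)$. There are more than $Q$ choices of $u$, so Lemma \ref{lem:exchange} gives $f_e(w)\in L(w)$. Therefore $f_e(ax+by)\in P(x,y)$ for all $a$ and $b$, and a second interpolation proves (a).

By the choice of the order,
\[f_e(y+ax)=f_e(y)+a^ig(v_0,x,y)+(\text{terms of degree greater than $i$ in $a$}).\]
Expand $f_e((y+ax')+ax)$ by using this formula twice. The coefficient of $a^i$ is $g(v_0,x',y)+g(v_0,x,y)$. It also equals $g(v_0,x+x',y)$, which proves (b).

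\medskip
\emph{Step 3: a family of additive maps.}
Put $N=Q!$ and $s=Nq$. By Theorem \ref{thm:Sz}, the tuples $(v,z,y_1,\ldots,y_s)\in E^3\times E^{1+s}$ with $v+\la z,y_1,\ldots,y_s\ra^3\subseteq\Omega$ form a dense set. Let $\rho$ be the density of $\mathcal N$. The fibre $\mathcal N_y=\{(x_0,x):(x_0,x,y)\in\mathcal N\}$ has density at most $\sqrt\rho$ for all $y$ outside a null set. We can therefore fix a subspace $W_0$ of dimension $s$ such that $\mathcal N_y$ is null for each nonzero $y\in W_0$, and such that
\[\Omega_1=\{(v,z)\in E^4: (v,W_0+\la z\ra)\text{ is good}\}\]
is dense. If $U$ is a subspace with $(v,z)+U^4\subseteq\Omega_1$, then $(v,W_0+\la z\ra+U)$ is good. In that case (b) gives
\begin{equation}\label{eq:add}
g(v_0,z+u,y)=g(v_0,z,y)+g(v_0,u,y)\qquad(u\in U,\ y\in W_0),
\end{equation}
and the last term is additive in $u$.

Let $\delta$ be the density of $\Omega_1$, and let $Z$ be the dense set of those $z$ whose fibre in $\Omega_1$ has density at least $\delta/2$. For fixed $z$, the tuple $(g(v_0,z,y))_{y\in W_0}$ takes boundedly many values as $v$ varies, by (a). Let $\gamma(z)$ be a most frequent value. Let $\Omega_1'$ consist of the $(v,z)\in\Omega_1$ with $z\in Z$ for which the tuple equals $\gamma(z)$. The fibres of $\Omega_1'$ over $Z$ have density bounded below by a positive constant.

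By Theorem \ref{thm:Sz}, we have $(v,z)+\la u,u'\ra^4\subseteq\Omega_1'$ for a dense set of $(v,z,u,u')$. By \eqref{eq:add}, the map $\gamma$ then satisfies the hypothesis of Theorem \ref{thm:BSG}. We obtain additive maps $J_y:E\to E$, vectors $t_y$ and a dense set $\Omega_2\subseteq\Omega_1'$ such that
\[g(v_0,z,y)=J_yz+t_y\qquad\text{for all }(v,z)\in\Omega_2\text{ and }y\in W_0.\]
Call $x\in E$ a {\bf direction} if $(v,z)+\la x\ra^4\subseteq\Omega_2$ for some $(v,z)$. The directions form a dense set, by Theorem \ref{thm:Sz}. For such $x$ and $(v,z)$, equation \eqref{eq:add} and (a) give
\begin{equation}\label{eq:J}
J_yx=g(v_0,x,y)\in P(x,y)\qquad\text{for all }y\in W_0.
\end{equation}
Additive maps that vanish on a dense set are zero in $\mathcal R$. It now follows from (c) that $y\mapsto J_y$, as a map $W_0\to\mathcal R$, has additive degree at most $j$ and vanishes at $0$.

\medskip
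\emph{Step 4: the contradiction.}
Since $s>Nj$, Lemma \ref{lem:CW} gives a nonzero $y\in W_0$ such that $J=J_y$ satisfies $J^N\not\equiv1$.

Suppose that $J\equiv0$. Then $\ker J$ has bounded index. Theorem \ref{thm:Sz}, with $H=\ker J$, gives a dense set of $(v,z,x)$ with $Jx=0$ and $(v,z)+\la x\ra^4\subseteq\Omega_2$. By \eqref{eq:J}, each of them has $(v_0,x)\in\mathcal N_y$. This is impossible, because $\mathcal N_y$ is null.

Hence $J\not\equiv0$, and so the set of $x$ with $Jx\in L(y)$ is null. For every direction $x$ outside this set, \eqref{eq:J} and Lemma \ref{lem:exchange} give $x\in P(Jx,y)$. Thus $J$ is at most $Q$-to-one on a dense set. Its image is therefore dense, and its kernel has bounded size.

Apply Theorem \ref{thm:Sz} to $\Omega_2$ and the maps $x\mapsto(\alpha_1J^lx,\ldots,\alpha_4J^lx)$, where $\alpha\in\F_q^4$ and $0\leq l<Q$. It gives a dense set of $x$ for which $x,Jx,\ldots,J^{Q-1}x$ are all directions. For these $x$, repeated use of \eqref{eq:J} shows that $x,Jx,\ldots,J^Qx$ all lie in $P(x,y)$. Two of these $Q+1$ vectors must coincide. Hence $J^l(J^{l'}-1)\equiv0$ for some $l,l'\leq Q$ with $l'\geq1$. The kernel of $J^l$ has bounded size, so $J^{l'}\equiv1$. As $l'$ divides $N$, we get $J^N\equiv1$, a contradiction.
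\end{proof}

\subsection{The kernel of the spread}

We now assume in addition that all flats of rank $1$ have the same dimension $m$, so that they form a spread. Its {\bf kernel} is the ring $K$ of all additive maps $A:E\to E$ with $Ax\in L(x)$ for every $x$.

It is classical that $K$ is a field \cite{Andre}. Indeed, suppose that $A\in K$ and $Ax=0$ with $x\neq0$. For $y\notin L(x)$ we have $Ay=A(x+y)\in L(y)\cap L(x+y)=\{0\}$. These vectors $y$ generate $E$, so $A=0$. Thus $K$ is a finite ring without zero divisors, and hence a field. It contains the scalars $\F_q$.

\begin{proposition}\label{prop:extend}
Let $A$ be additive and let $t\in E$. If $Ax+t\in L(x)$ for all $x$ in a dense set $X$, then $A\equiv A'$ for some $A'\in K$.
\end{proposition}
\begin{proof}
Call $u$ a {\bf popular difference} of a set if it is the difference of more than $Q$ pairs of elements of that set. At most $Q|E|$ pairs have a difference that is not popular. In particular, the popular differences of a dense set form a dense set. If $x$ and $x+u$ lie in $X$, then
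\[Au=(A(x+u)+t)-(Ax+t)\in P(x,u).\]
By Lemma \ref{lem:exchange}, every popular difference of $X$ therefore lies in $G=\{u:Au\in L(u)\}$. The same argument, with $t=0$, shows that every popular difference of $G$ lies in $G$.

Let $H$ be the subgroup of bounded index that Theorem \ref{thm:Bog} gives for $X$, and let $w\in H$. Among the representations $w=(x_1-x_2)-(x_3-x_4)$, at most $2Q|E|^2$ have one of the two bracketed differences outside $G$. Each value of $x_1-x_2$ occurs in at most $|E|^2$ representations. So $w$ is a popular difference of $G$. This proves that $H\subseteq G$.

Next we show that for each coset $C$ of $H$ there is a vector $t_C$ with
\begin{equation}\label{eq:coset}
Az+t_C\in L(z)\qquad\text{for all }z\in C.
\end{equation}
For each nonzero $x\in C$ choose an $\F_p$-basis of $L(x)$. Applying Proposition \ref{prop:affine} to each of the $mh$ basis vectors in turn, we find a dense set $Y\subseteq C$ and affine maps $\alpha_1,\ldots,\alpha_{mh}$ whose values at each $x\in Y$ form an $\F_p$-basis of $L(x)$. Let $A_i$ be the linear part of $\alpha_i$.

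Every nontrivial $\F_p$-combination of the $A_i$ has a null kernel. Otherwise the same combination of the $\alpha_i$ would be constant on a dense subset of $Y$, and a single nonzero vector would lie in $L(x)$ for a dense set of $x$, contrary to Lemma \ref{lem:exchange}. By the first paragraph, $A_iu\in L(u)$ for every popular difference $u$ of $Y$. So, for all such $u$ outside a null set, the vectors $A_iu$ form an $\F_p$-basis of $L(u)$. These $u$ lie in $H$, so $Au\in L(u)$ as well. It follows that $A\equiv\sum_ic_iA_i$ for some $c_i\in\F_p$.

The map $x\mapsto\sum_ic_i\alpha_i(x)-Ax$ thus takes boundedly many values. It has a constant value $t_C$ on a dense set $Y'\subseteq Y$. For any $z\in C$ and $x\in Y'$ we have $z-x\in H$, and hence
\[Az+t_C=(Ax+t_C)+A(z-x)\in L(x)+L(z-x)\subseteq P(x,z).\]
Lemma \ref{lem:exchange} now gives \eqref{eq:coset}.

Define $A'z=Az+t_C$ for $z\in C$. If $x\in C$ and $y\in C'$, then
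\[t_C+t_{C'}-t_{C+C'}=A'x+A'y-A'(x+y)\in P(x,y).\]
The left side does not depend on $x$ or $y$. Varying $x$ shows that it lies in $L(y)$, and then varying $y$ shows that it is zero. Hence $A'$ is additive, and $A'\in K$ by \eqref{eq:coset}. Finally $A'\equiv A$, since $H$ has boundedly many cosets.
\end{proof}

\begin{theorem}\label{thm:spread}
Assume \eqref{eq:q}, and let $n$ be sufficiently large in terms of $q$ and $d$. Let $M$ be a loopless $q$-matroid on $\F_q^n$ whose flats of rank $1$ all have the same dimension, and whose flats of rank at most $2$ have dimension at most $d$. Then the flats of rank $1$ form a Desarguesian spread.
\end{theorem}
\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. Each $L(x)$ is a vector space over the kernel $K$. If $|K|=q^m$, the spread is Desarguesian. So $|K|<q^m$, and for every $x\neq0$ we can choose $f(x)\in L(x)\setminus Kx$. By Proposition \ref{prop:affine}, we have $f(x)=Ax+t$ on a dense set $X$, for some additive $A$. By Proposition \ref{prop:extend}, $A\equiv A'$ for some $A'\in K$. For $x\in X$, the vector $f(x)-A'x$ is a nonzero element of $L(x)$, and it takes only boundedly many values. This contradicts Lemma \ref{lem:exchange}.
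\end{proof}

\begin{remark}
In geometric terms, Theorem \ref{thm:spread} concerns a spread and a family of subspaces of dimension at most $d$, each partitioned by the spread, such that any two members of the spread lie in exactly one subspace of the family. Normal spreads are the case $d=2m$.

The words ``exactly one'' cannot be weakened to ``at least one''. Let $E=H\oplus U$, where $H$ is a large $\F_{q^m}$-space and $U$ has dimension $2m$ and carries a non-Desarguesian spread of $m$-spaces. Give each member $L$ of that spread an $\F_{q^m}$-structure. The Desarguesian spreads of the spaces $H\oplus L$ agree on $H$, and together they form a non-Desarguesian spread of $E$. Any two of its members lie in a subspace $H'\oplus U$ that the spread partitions, where $H'\subseteq H$ has dimension $2$ over $\F_{q^m}$.
\end{remark}

\section{$q$-PMDs and $q$-Steiner Systems}\label{sec:pmd}

\subsection{Derived spreads}

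The next result needs no assumption on $q$.

\begin{proposition}\label{prop:derived}
Let $k\geq3$, and let $n$ be sufficiently large in terms of $q$ and $k$. Then every Steiner system $S(2,k,n;q)$ has a derived spread that is not Desarguesian.
\end{proposition}
\begin{proof}
Suppose that there is a sequence of counterexamples with $n\to\infty$. For independent $x$ and $y$, let $P(x,y)$ be the block containing them. For each $x\neq0$, the derived spread at $x$ comes from a field of $q^{k-1}$ endomorphisms of $E/\la x\ra$. Choose a generator of this field over $\F_q$, and lift it to an $\F_q$-linear map $T_x:E\to E$ that preserves $\la x\ra$.

The elements of $P(x,y)$ are then the vectors $\phi(T_x)y+cx$, where $c\in\F_q$ and $\phi$ is a polynomial over $\F_q$ of degree less than $k-1$. Such a vector lies in $\la x,y\ra$ if and only if $\phi$ is constant. If $\phi\neq0$, then $\phi(T_x)^N\equiv1$, where $N=q^{k-1}-1$.

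Since $k\geq3$, we have $T_xy\in P(x,y)\setminus\la x,y\ra$. Exchanging the roles of $x$ and $y$ in the description of the block, we can write
\[T_xy=\phi(T_y)x+cy\]
with $\phi$ not constant. Fix $\phi$ and $c$ so that this holds on a dense set $\Omega$ of independent pairs $(x,y)$. By Theorem \ref{thm:Sz}, there are a vector $x$, a subspace $W$ of dimension $N+1$ and a dense set $Y$ such that $(x+W)\times Y\subseteq\Omega$. For $w\in W$ put $J_w=T_{x+w}-T_x$. Then
\[J_wy=\phi(T_y)w\qquad\text{for all }w\in W,\ y\in Y.\]
As $Y$ is dense, $w\mapsto J_w$ is an additive map $W\to\mathcal R$.

Let $w\neq0$. For $y\in Y\setminus\la w\ra$, the last formula shows that $J_wy\in P(w,y)\setminus\la w,y\ra$. Hence $J_wy=\psi(T_w)y+c'w$ with $\psi\neq0$ of degree less than $k-1$. We can fix $\psi$ and $c'$ on a dense subset of $Y$. Therefore $J_w\equiv\psi(T_w)$, and so $J_w^N\equiv1$. This holds for all nonzero $w\in W$, which contradicts Lemma \ref{lem:CW} with $j=1$.
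\end{proof}

\subsection{The classification}

We first prove a statement that involves only the lower levels of a $q$-matroid.

\begin{theorem}\label{thm:structure}
Assume \eqref{eq:q}, and let $n$ be sufficiently large in terms of $q$ and $d$. Let $M$ be a loopless $q$-matroid on $E=\F_q^n$ and let $s\geq2$. Suppose that all flats of rank at most $s$ have dimension at most $d$, and that for each $i<s$ the flats of rank $i$ have a common dimension $d_i$. Put $m=d_1$. Then $E$ has an $\F_{q^m}$-structure for which every flat is an $\F_{q^m}$-subspace, and for each $i<s$ the flats of rank $i$ are exactly the $\F_{q^m}$-subspaces of dimension $i$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:spread}, the flats of rank $1$ are the one-dimensional subspaces for an $\F_{q^m}$-structure on $E$. Every nonzero flat is a union of flats of rank $1$, and so is an $\F_{q^m}$-subspace. We may therefore view $M$ as a $q^m$-matroid, and from now on we take dimensions over $\F_{q^m}$. Condition \eqref{eq:q} also holds for $q^m$. Moreover $m\leq d$, so only finitely many fields occur, and $n/m$ is still large.

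Suppose that for some $t<s$ the flats of rank $t$ have dimension greater than $t$, and take the least such $t$. Then $t\geq2$. Contract a flat of rank $t-2$. In the resulting $q^m$-matroid $M'$, the flats of rank $1$ have dimension $1$, and the flats of rank $2$ have a common dimension $k$ with $3\leq k\leq d$. The latter are thus the blocks of a Steiner system $S(2,k,n/m-t+2;q^m)$. Since $t+1\leq s$, the flats of rank $3$ of $M'$ have dimension at most $d$.

The derived spread at a point consists of the flats of rank $1$ in the contraction of $M'$ by that point. Theorem \ref{thm:spread} applies to this contraction, so every derived spread is Desarguesian. This contradicts Proposition \ref{prop:derived}.

Hence the flats of rank $i$ have dimension $i$ for all $i<s$. A subspace of dimension $i<s$ lies in a flat of rank at most $i$, and so is itself a flat of rank $i$.
\end{proof}

\begin{theorem}\label{thm:main}
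Let $t\geq2$ and $0<d_1<\cdots<d_t$, and put $m=d_1$. Let $q=p^h$ with $(p-1)h\geq2d_t$, and let $n$ be sufficiently large in terms of $q$ and $d_t$.
\begin{enumerate}
\item Every $q$-PMD of type $(d_1,\ldots,d_t,n)$ is the field reduction of the $q^m$-PMD induced by a Steiner system $S(t,d_t/m,n/m;q^m)$.
\item A $q$-PMD of type $(d_1,\ldots,d_t,n)$ exists if and only if $d_i=im$ for all $i<t$, the integer $m$ divides $d_t$ and $n$, and
\[\qbin{d_t/m-i}{t-i}{q^m}\quad\text{divides}\quad\qbin{n/m-i}{t-i}{q^m}\qquad\text{for }0\leq i<t.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:structure} with $s=t$ and $d=d_t$. Over $\F_{q^m}$, the flats of rank less than $t$ are all the subspaces of dimension less than $t$. The smallest flat containing a subspace of dimension $t$ therefore has rank exactly $t$, and it is the only flat of rank $t$ containing that subspace. So the flats of rank $t$ are the blocks of an $S(t,d_t/m,n/m;q^m)$. The only remaining flat is $E$. This proves Part 1, and with it the necessity of the conditions in Part 2.

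Conversely, suppose that these conditions hold. Then $d_t/m\geq t$. An $S(t,d_t/m,n/m;q^m)$ exists by Theorem \ref{thm:KSS} if $d_t/m>t$, and trivially if $d_t/m=t$. The field reduction of the induced $q^m$-PMD has the required type.
\end{proof}

\begin{example}
In a $q$-PMD, with $d_0=0$, the number of flats of rank $j$ between two incident flats of ranks $i<j$ and $l>j$ is
\[\prod_{a=i}^{j-1}\frac{q^{d_l}-q^{d_a}}{q^{d_j}-q^{d_a}}.\]
For the type $(1,3,7,n)$, all these numbers are integers whenever $n\equiv7\pmod{84}$. Yet if $(p-1)h\geq14$, there is no $q$-PMD of this type for any large $n$. So, in contrast with Theorem \ref{thm:KSS}, the divisibility conditions for $q$-PMDs are not sufficient in large dimension.
\end{example}

\begin{remark}
Condition \eqref{eq:q} enters only through Lemma \ref{lem:plane}. If Theorem \ref{thm:spread} holds for all $q$, then so do Theorems \ref{thm:structure} and \ref{thm:main}. We have not been able to prove this. When $q\leq d$, the values of $f$ on an affine line need not satisfy any linear relation, so our method gives no information for $q=2$. The proof also gives no explicit bound on $n$, and it does not address small cases such as the $q$-Fano plane.
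\end{remark}

\end{document}
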